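\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\precdot}{\mathrel{\ooalign{$\prec$\cr\hidewidth$\cdot\mkern0.5mu$\cr}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lehmer codes and the Sperner property]{Lehmer codes and the Sperner property for $132$-avoiding intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
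Gaetz and Tung showed that the weak order interval below a $132$-avoiding permutation is strongly Sperner by constructing an explicit action of $\sltwo$ on it. We give a short elementary proof of their theorem. The lowering operator is a sum of one term for each simple transposition. The commutator of the raising operator with each single term turns out to be diagonal, with entries read off from two Lehmer codes, and the sum of these commutators telescopes.

The proof does not assume the case of the full symmetric group. It also leads quickly to the formula of Gaetz and Tung for principal specializations of Schubert polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P=P_0\sqcup\cdots\sqcup P_d$ be a finite ranked poset. Each rank $P_i$ is an antichain, and $P$ is called \emph{strongly Sperner} if, for every $k$, the maximum size of a union of $k$ antichains is attained by a union of at most $k$ ranks. Other terminology is recalled in Section~\ref{sec:background}.

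Stanley \cite{Stanley80} established this property for the strong Bruhat order on the parabolic quotients $S_n^J$ of the symmetric group. The weak order has the same ranks but more antichains, and the question of Bj\"orner \cite{Bjorner} whether it is Sperner on $S_n$ stayed open much longer. Gaetz and Gao \cite{GG} answered it by completing an operator proposed by Stanley \cite{Stanley17} to an action of $\sltwo$. Hamaker, Pechenik, Speyer, and Weigandt \cite{HPSW} then found a second solution using Schubert polynomials. Gaetz and Tung \cite{GT} extended the action to the interval below any $132$-avoiding permutation. The purpose of this paper is to give a simpler proof of their results.

\subsection{The $\sltwo$-action and a local relation}

Write $\le$ for the right weak order, $\lessdot$ for its covers, and $\precdot$ for covers in the strong order. Fix $\pi\in S_n$. A strong cover $\sigma\precdot\sigma t_{ij}$, with $i<j$ and with both ends in $[e,\pi]_R$, is given the weight
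\begin{equation}\label{eq:wt}
\begin{split}
\wt^\pi(\sigma,\sigma t_{ij})=1&+\#\{k>j:\sigma_i<\sigma_k<\sigma_j\}\\
&+\#\{k>j:\pi^{-1}(\sigma_j)<\pi^{-1}(\sigma_k)<\pi^{-1}(\sigma_i)\}.
\end{split}
\end{equation}
The operators of \cite{GT} act on the vector space $\C[e,\pi]_R$ with basis $[e,\pi]_R$ by
\begin{align*}
E\sigma&=\sum_{\tau:\ \sigma\precdot\tau\le\pi}\wt^\pi(\sigma,\tau)\,\tau,\\
F\sigma&=\sum_{m:\ \sigma s_m\lessdot\sigma}m\,\sigma s_m,\\
H\sigma&=\bigl(2\ell(\sigma)-\ell(\pi)\bigr)\sigma .
\end{align*}

\begin{theorem}[Gaetz--Tung \cite{GT}]\label{thm:sl2}
If $\pi$ avoids $132$, then
\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H,
\]
so that $\C[e,\pi]_R$ is a representation of $\sltwo(\C)$.
\end{theorem}

\begin{cor}[Gaetz--Tung \cite{GT}]\label{cor:sperner}
If $\pi$ avoids $132$, then $[e,\pi]_R$ is strongly Sperner. So is the weak order on every parabolic quotient $S_n^J$.
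\end{cor}

We deduce Theorem~\ref{thm:sl2} from a finer statement which is easier to check. Write $F=\sum_{m=1}^{n-1}mF_m$, where $F_m\sigma=\sigma s_m$ if $\sigma s_m\lessdot\sigma$ and $F_m\sigma=0$ otherwise. Let $L_m(w)=\#\{k>m:w_k<w_m\}$ be the $m$-th entry of the \emph{Lehmer code} of $w$, and define diagonal operators
\[
H_m\sigma=\bigl(L_m(\sigma)-L_m(\pi^{-1}\sigma)\bigr)\sigma\qquad(1\le m\le n).
\]

\begin{theorem}\label{thm:local}
If $\pi$ avoids $132$, then for $1\le m\le n-1$,
\[
[E,F_m]=H_m-H_{m+1}.
\]
\end{theorem}

Multiplying by $m$ and summing gives $[E,F]=H_1+\cdots+H_n=H$.

We know of two earlier proofs of Theorem~\ref{thm:sl2}. The original one \cite{GT} takes as input the case $\pi=w_0$, proved in \cite{GG}. It records the difference between the two commutators on the diagonal in a ``sign grid'', whose columns are summed by following paths through four quadrants of the plane. Off the diagonal it treats separately the five ways in which two transpositions can overlap. The second proof is due to Dennin \cite{Dennin}. He gives a pipe dream formula for padded Schubert polynomials and uses iterated moves on marked pipe dreams to prove Proposition~\ref{prop:delta} below, which implies Theorem~\ref{thm:sl2} when combined with the derivative identity of \cite{HPSW}.

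Like \cite{GG,GT}, we compute matrix entries, but two observations remove most of the work. First, Theorem~\ref{thm:local} reduces the diagonal computation to subtracting adjacent entries of a Lehmer code. Second, the map $\sigma\mapsto\pi^{-1}\sigma$ turns the interval upside down and exchanges the two counts in \eqref{eq:wt}. The off-diagonal entries are therefore handled by applying twice one short lemma, which has no cases and does not mention $\pi$. The only inputs are the textbook descriptions of the two orders in Proposition~\ref{prop:orders}.

\begin{remark}
Lehmer codes already appear in \cite{GG,GGdual}, where the weights for $\pi=w_0$ are expressed as distances between codes. The shape of Theorem~\ref{thm:local} is familiar from the principal $\sltwo$-subalgebra of a semisimple Lie algebra \cite{Kostant}, where Chevalley generators satisfy $[\sum_i e_i,f_m]=h_m$.
\end{remark}

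\subsection{A formula for principal specializations}

We also recover the following strong order counterpart of Macdonald's reduced word identity \cite{Macdonald}. The case $\pi=w_0$ is from \cite{GGdual}.

\begin{theorem}[Gaetz--Tung \cite{GT}]\label{thm:schubert}
If $\pi$ avoids $132$ and $\sigma\le\pi$, then
\[
\Sch_\sigma(1,\ldots,1)=\frac{1}{(\ell(\pi)-\ell(\sigma))!}\sum_C\wt^\pi(C).
\]
Here $C$ runs over the chains $\sigma\precdot\cdots\precdot\pi$ contained in $[e,\pi]_R$, and $\wt^\pi(C)$ is the product of the weights of the covers in $C$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:background} lists the standard facts that we use. Theorems~\ref{thm:sl2} and~\ref{thm:local} and Corollary~\ref{cor:sperner} are proved in Section~\ref{sec:sl2}, and Theorem~\ref{thm:schubert} in Section~\ref{sec:schubert}.

\section{Background and notation}\label{sec:background}

\subsection{The weak and strong orders}

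We write $w\in S_n$ as the word $w_1\cdots w_n$, where $w_i=w(i)$. The identity is $e$, and $w_0=n\cdots21$. Right multiplication by the transposition $t_{ij}$ exchanges the entries in positions $i$ and $j$, and $s_m=t_{m,m+1}$. The set $\Inv(w)$ consists of the pairs of values $(b,a)$ such that $b>a$ and $b$ stands to the left of $a$ in $w$. The \emph{length} of $w$ is
\[
\ell(w)=\#\Inv(w)=L_1(w)+\cdots+L_n(w),
\]
and it equals $\ell(w^{-1})$. The \emph{strong order} has covers $w\precdot wt_{ij}$ whenever $\ell(wt_{ij})=\ell(w)+1$. Those with $j=i+1$ are the covers $\lessdot$ of the \emph{right weak order}, and $[e,\pi]_R=\{\sigma:\sigma\le\pi\}$.

\begin{prop}[See {\cite[Chapters 2 and 3]{BB}}]\label{prop:orders}
Let $u,v\in S_n$.
\begin{itemize}
\item[(a)] The conditions $u\le v$, $\Inv(u)\subseteq\Inv(v)$, and $\ell(u)+\ell(v^{-1}u)=\ell(v)$ are equivalent.
\item[(b)] If $a<b$ and $a$ stands to the left of $b$ in $u$, then exchanging the values $a$ and $b$ increases the length. The increase is exactly one if and only if no value $c$ with $a<c<b$ stands between them.
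\end{itemize}
\end{prop}

For $J\subseteq\{s_1,\ldots,s_{n-1}\}$, the \emph{parabolic quotient} $S_n^J$ consists of the $w$ with $w_i<w_{i+1}$ for all $s_i\in J$. It is ordered by the left weak order, which is the image of $\le$ under $w\mapsto w^{-1}$. In that order it is the interval below its longest element $w_0^J$ (see \cite{BB}). The word $w_0^J$ is a concatenation of increasing blocks, and every entry of a block exceeds all entries of later blocks.

A permutation \emph{avoids $132$} if it has no subword $x,z,y$ with $x<y<z$. This property is preserved by taking inverses.

\subsection{Schubert polynomials}\label{sec:background-schubert}

These are needed only in Section~\ref{sec:schubert}. We index them as in \cite{GT,HPSW}, which differs from the usual indexing by an inverse. Thus $\Sch_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and
\[
\Sch_{s_iw}=\frac{\Sch_w-s_i\Sch_w}{x_i-x_{i+1}}\qquad\text{if }\ell(s_iw)<\ell(w),
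\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. It is classical \cite{Macdonald} that $\Sch_w$ has nonnegative coefficients and is homogeneous of degree $\ell(w)$, and that $\Sch_\pi$ is a monomial $x^\beta=x_1^{\beta_1}\cdots x_n^{\beta_n}$ when $\pi$ avoids $132$.

\subsection{Representations of $\sltwo$}

Let $\ee,\ff,\hh$ be the usual basis of $\sltwo=\sltwo(\C)$, so that $[\hh,\ee]=2\ee$, $[\hh,\ff]=-2\ff$, and $[\ee,\ff]=\hh$. For a representation $W$, let $W[k]$ denote the $k$-eigenspace of $\hh$.

\begin{prop}[See {\cite[\S7]{Humphreys}}]\label{prop:lefschetz}
If $W$ is finite-dimensional, then $\ff^k:W[k]\to W[-k]$ is bijective for every integer $k\ge0$.
\end{prop}

As in the earlier proofs, the passage to antichains is through the following criterion.

\begin{prop}[Stanley \cite{Stanley80}; see also Proctor \cite{Proctor}]\label{prop:criterion}
Let $P=P_0\sqcup\cdots\sqcup P_d$ be a finite ranked poset. Suppose that a linear operator $D$ on $\C P$ takes each $p\in P$ into the span of the elements that $p$ covers, and that $D^{d-2i}:\C P_{d-i}\to\C P_i$ is bijective for $0\le i\le d/2$. Then $P$ is strongly Sperner.
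\end{prop}

\section{A local relation for weak order intervals}\label{sec:sl2}

In this section $\pi\in S_n$ avoids $132$, and we abbreviate $\bar\sigma=\pi^{-1}\sigma$. By Proposition~\ref{prop:orders}(a), both $\sigma\le\pi$ and $\bar\sigma\le\pi^{-1}$ are equivalent to
\begin{equation}\label{eq:lengths}
\ell(\sigma)+\ell(\bar\sigma)=\ell(\pi).
\end{equation}
Since the bar commutes with right multiplication, it follows that
\begin{equation}\label{eq:flip}
\begin{gathered}
\sigma\mapsto\bar\sigma\text{ is a bijection }[e,\pi]_R\to[e,\pi^{-1}]_R\\
\text{which, like its inverse, reverses both $\lessdot$ and $\precdot$.}
\end{gathered}
\end{equation}
For any strong cover $u\precdot v=ut_{ij}$ in $S_n$, with $i<j$, put
\[
r(u,v)=\#\{k>j:u_i<u_k<u_j\}.
\]
Then the definition \eqref{eq:wt} reads
\begin{equation}\label{eq:symmetric}
\wt^\pi(\sigma,\tau)=1+r(\sigma,\tau)+r(\bar\tau,\bar\sigma).
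\end{equation}

Fix $m$, put $s=s_m$, and write $X_{\tau,\sigma}$ for the coefficient of $\tau$ in $X\sigma$. For $\sigma,\tau\in[e,\pi]_R$, the definitions give
\begin{align}
(EF_m)_{\tau,\sigma}&=\wt^\pi(\sigma s,\tau)&&\text{if }\sigma\gtrdot\sigma s\precdot\tau,\label{eq:EF}\\
(F_mE)_{\tau,\sigma}&=\wt^\pi(\sigma,\tau s)&&\text{if }\sigma\precdot\tau s\gtrdot\tau\text{ and }\tau s\le\pi,\label{eq:FE}
\end{align}
and each entry is zero when its condition fails. Theorem~\ref{thm:local} is the conjunction of the next two propositions, which are proved in Sections~\ref{sec:diag} and~\ref{sec:off}.

\begin{prop}\label{prop:diag}
The operators $[E,F_m]$ and $H_m-H_{m+1}$ have the same diagonal entries.
\end{prop}

\begin{prop}\label{prop:off}
The operator $[E,F_m]$ is diagonal.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
The relations $[H,E]=2E$ and $[H,F]=-2F$ hold because $E$ and $F$ change length by $+1$ and $-1$. By Theorem~\ref{thm:local}, and since $H_n=0$,
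\[
[E,F]=\sum_{m=1}^{n-1}m(H_m-H_{m+1})=H_1+\cdots+H_n.
\]
This operator multiplies $\sigma$ by $\ell(\sigma)-\ell(\bar\sigma)$, which is $2\ell(\sigma)-\ell(\pi)$ by \eqref{eq:lengths}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sperner}]
The elements of length $i$ span the $(2i-\ell(\pi))$-eigenspace of $H$. By Theorem~\ref{thm:sl2} and Proposition~\ref{prop:lefschetz}, we may therefore take $D=F$ in Proposition~\ref{prop:criterion}.

The quotient $S_n^J$ is isomorphic to $[e,(w_0^J)^{-1}]_R$. A $132$ pattern begins with its smallest entry, so in $w_0^J$ it would lie inside a single increasing block, which is impossible. Hence $w_0^J$ and its inverse avoid $132$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diag}}\label{sec:diag}

\begin{proof}
For $w\in S_n$ let $\delta(w)=L_m(w)-L_{m+1}(w)$. An index $k>m+1$ contributes to this difference exactly when $w_k$ lies between $w_m$ and $w_{m+1}$ in value. Thus
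\begin{equation}\label{eq:code}
\delta(w)=\begin{cases}1+r(ws,w)&\text{if }ws\lessdot w,\\ -r(w,ws)&\text{if }w\lessdot ws.\end{cases}
\end{equation}
We must show that $[E,F_m]_{\sigma,\sigma}=\delta(\sigma)-\delta(\bar\sigma)$ for all $\sigma\le\pi$.

Suppose first that $\sigma s\le\pi$. If $\sigma s\lessdot\sigma$, then \eqref{eq:flip}--\eqref{eq:code} give
\[
[E,F_m]_{\sigma,\sigma}=1+r(\sigma s,\sigma)+r(\bar\sigma,\bar\sigma s)=\delta(\sigma)-\delta(\bar\sigma),
\]
and if $\sigma\lessdot\sigma s$, they give
\[
[E,F_m]_{\sigma,\sigma}=-1-r(\sigma,\sigma s)-r(\bar\sigma s,\bar\sigma)=\delta(\sigma)-\delta(\bar\sigma).
\]

Now suppose that $\sigma s\not\le\pi$, so that $[E,F_m]_{\sigma,\sigma}=0$. Put $a=\sigma_m$ and $b=\sigma_{m+1}$. By Proposition~\ref{prop:orders}(a), we have $a<b$, and $a$ stands to the left of $b$ in $\pi$. Hence $\sigma\lessdot\sigma s$ and $\bar\sigma\lessdot\bar\sigma s$, and
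\begin{equation}\label{eq:defect}
\delta(\sigma)-\delta(\bar\sigma)=r(\bar\sigma,\bar\sigma s)-r(\sigma,\sigma s).
\end{equation}
Both terms vanish, by the following argument from \cite[Lemma~3.3]{GT}. Let $c=\sigma_k$ with $k>m+1$. Since $\Inv(\sigma)\subseteq\Inv(\pi)$, either $c>b$ or $c$ stands to the right of $b$ in $\pi$. If $k$ is counted by $r(\sigma,\sigma s)$, then $a<c<b$, so $a,b,c$ is a $132$ pattern in $\pi$. If $k$ is counted by $r(\bar\sigma,\bar\sigma s)$, then $c$ stands between $a$ and $b$ in $\pi$, so $c>b$ and $a,c,b$ is a $132$ pattern in $\pi$. Neither can occur.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:off}}\label{sec:off}

The first two conclusions of the next lemma are an instance of the lifting property of the strong order \cite[Proposition~2.2.7]{BB}. A form of the whole lemma is checked case by case in the proof of \cite[Lemma~2.2]{GG}. No cases arise if one follows values instead of positions.

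\begin{lem}\label{lem:square}
Let $u,v\in S_n$ satisfy $u\precdot v\gtrdot vs$ and $u\ne vs$. Then
\[
us\lessdot u,\qquad us\precdot vs,\qquad r(us,vs)=r(u,v).
\]
\end{lem}

\begin{proof}
The word $v$ comes from $u$ by exchanging two values $a<b$, with $a$ to the left of $b$ in $u$. The same exchange of values takes $us$ to $vs$. Only one pair of values changes its relative order between $u$ and $us$, and this pair is not $\{a,b\}$, because $us\neq v$. So $a$ is still to the left of $b$ in $us$. Proposition~\ref{prop:orders}(b) gives $\ell(us)<\ell(vs)=\ell(u)$, which proves the first two claims.

Now let $a<c<b$. Since $u\precdot v$ and $us\precdot vs$, in each of $u$ and $us$ the value $c$ stands either to the left of both $a$ and $b$ or to the right of both. It is on the same side in the two words, since changing sides would reverse two pairs. The numbers $r(u,v)$ and $r(us,vs)$ count the values $c$ on the right, so they agree.
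\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:off}]
Let $\sigma\ne\tau$ lie in $[e,\pi]_R$. If the condition in \eqref{eq:FE} holds, then Lemma~\ref{lem:square} with $(u,v)=(\sigma,\tau s)$ gives the condition in \eqref{eq:EF}, together with
\[
r(\sigma s,\tau)=r(\sigma,\tau s).
\]
If the condition in \eqref{eq:EF} holds, then $\bar\tau\precdot\bar\sigma s\gtrdot\bar\sigma$ by \eqref{eq:flip}. Lemma~\ref{lem:square} with $(u,v)=(\bar\tau,\bar\sigma s)$ gives $\bar\tau\gtrdot\bar\tau s\precdot\bar\sigma$, together with
\[
r(\bar\tau,\bar\sigma s)=r(\bar\tau s,\bar\sigma).
\]
In particular $\bar\tau s\le\bar\tau\le\pi^{-1}$, so \eqref{eq:flip} returns the condition in \eqref{eq:FE}.

The two conditions are thus equivalent. When they hold, adding the two displayed equations gives $\wt^\pi(\sigma s,\tau)=\wt^\pi(\sigma,\tau s)$ by \eqref{eq:symmetric}. Therefore $[E,F_m]_{\tau,\sigma}=0$.
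\end{proof}

\begin{remark}
Pattern avoidance was used only to show that \eqref{eq:defect} vanishes. For arbitrary $\pi$, taking $\sigma=\pi$ and $\bar\sigma=e$ in the same computation gives
\[
\bigl([E,F]-H\bigr)_{\pi,\pi}=\sum_{m:\ \pi_m<\pi_{m+1}}m\,r(\pi,\pi s_m).
\]
If $\pi$ has a $132$ pattern in positions $i<j<k$, then $\pi_m<\pi_k<\pi_{m+1}$ for some $i\le m<j$, and the sum is positive. So these operators satisfy $[E,F]=H$ \emph{only} when $\pi$ avoids $132$.
\end{remark}

\section{Strong order identities for Schubert polynomials}\label{sec:schubert}

We follow the strategy of \cite{GGdual,GT}, which is to compare $\C[e,\pi]_R$ with a representation on polynomials. Throughout, $\pi$ avoids $132$ and $\Sch_\pi=x^\beta$.

\subsection{The polynomial representation}

Let $\nabla=\sum_i\partial/\partial x_i$.

\begin{prop}[Hamaker--Pechenik--Speyer--Weigandt \cite{HPSW}]\label{prop:nabla}
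For every $\sigma\in S_n$,
\[
\nabla\Sch_\sigma=\sum_{m:\ \sigma s_m\lessdot\sigma}m\,\Sch_{\sigma s_m}.
\]
\end{prop}

Let $V$ be the span of the monomials dividing $x^\beta$. It is preserved by $\nabla$. Since Schubert polynomials have nonnegative coefficients, Proposition~\ref{prop:nabla} and downward induction show that $\Sch_\sigma\in V$ for all $\sigma\le\pi$. Writing $|\alpha|=\sum_i\alpha_i$, define operators on $V$ by
\[
\Delta x^\alpha=\sum_i(\beta_i-\alpha_i)\,x_ix^\alpha,\qquad
\widetilde Hx^\alpha=(2|\alpha|-|\beta|)\,x^\alpha.
\]
With $\ee,\ff,\hh$ acting as $\Delta,\nabla,\widetilde H$, the space $V$ is the tensor product of the standard irreducible representations of $\sltwo$ on the polynomials of degree at most $\beta_i$ in $x_i$.

\subsection{The raising operator and principal specializations}

After the homogenization $x^\alpha\mapsto x^\alpha y^{\beta-\alpha}$, the next statement is the identity for padded Schubert polynomials proved in \cite[Proposition~4.3]{GT} and \cite{Dennin}. We use the standard argument that two members of an $\sltwo$-triple determine the third, applied to a map between two representations. This avoids the step in \cite{GT} which shows, using rank symmetry, that the $\Sch_\sigma$ span a subrepresentation.

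\begin{prop}\label{prop:delta}
For every $\sigma\le\pi$,
\[
\Delta\Sch_\sigma=\sum_{\tau:\ \sigma\precdot\tau\le\pi}\wt^\pi(\sigma,\tau)\,\Sch_\tau.
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:sl2}, the space $W=\Hom(\C[e,\pi]_R,V)$ is a finite-dimensional representation of $\sltwo$, with $X\cdot\psi=X\circ\psi-\psi\circ X$. Let $\varphi\in W$ be the map $\sigma\mapsto\Sch_\sigma$. Then $\hh\cdot\varphi=0$ by homogeneity, and $\ff\cdot\varphi=0$ by Proposition~\ref{prop:nabla}. Hence $\ee\cdot\varphi$ lies in $W[2]$, and
\[
\ff\cdot(\ee\cdot\varphi)=\ee\cdot(\ff\cdot\varphi)-\hh\cdot\varphi=0.
\]
By Proposition~\ref{prop:lefschetz}, $\ff$ is injective on $W[2]$. So $\ee\cdot\varphi=0$, that is, $\Delta\circ\varphi=\varphi\circ E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
The value of $\Delta x^\alpha$ at $(1,\ldots,1)$ is $|\beta|-|\alpha|$. Evaluating Proposition~\ref{prop:delta} at this point therefore gives
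\[
\bigl(\ell(\pi)-\ell(\sigma)\bigr)\,\Sch_\sigma(1,\ldots,1)
=\sum_{\tau:\ \sigma\precdot\tau\le\pi}\wt^\pi(\sigma,\tau)\,\Sch_\tau(1,\ldots,1).
\]
Since $\Sch_\pi(1,\ldots,1)=1$, the theorem follows by induction on $\ell(\pi)-\ell(\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Orderings of Coxeter groups}, in Combinatorics and Algebra (Boulder, 1983), Contemp. Math. \textbf{34}, Amer. Math. Soc., 1984, 175--195.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem{Dennin}
H.~Dennin, \emph{Derivatives of padded Schubert polynomials through pipe dreams}, arXiv:2508.11879, 2025.

\bibitem{GGdual}
C.~Gaetz and Y.~Gao, \emph{A combinatorial duality between the weak and strong Bruhat orders}, J. Combin. Theory Ser. A \textbf{171} (2020); arXiv:1812.05126.

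\bibitem{GG}
C.~Gaetz and Y.~Gao, \emph{A combinatorial $\sltwo$-action and the Sperner property for the weak order}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1--7; arXiv:1811.05501.

\bibitem{GT}
C.~Gaetz and K.~Tung, \emph{The Sperner property for $132$-avoiding intervals in the weak order}, Bull. Lond. Math. Soc. \textbf{53} (2021), no.~2. Numbered statements are cited from arXiv:2006.16359.

\bibitem{HPSW}
Z.~Hamaker, O.~Pechenik, D.~E Speyer, and A.~Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. \textbf{3} (2020), 301--307; arXiv:1812.00321.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics \textbf{9}, Springer, 1972.

\bibitem{Kostant}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

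\bibitem{Macdonald}
I.~G. Macdonald, \emph{Notes on Schubert Polynomials}, Publications du LACIM \textbf{6}, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Proctor}
R.~A. Proctor, \emph{Representations of $\mathfrak{sl}(2,\C)$ on posets and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 275--280.

\bibitem{Stanley80}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{Stanley17}
R.~P. Stanley, \emph{Some Schubert shenanigans}, arXiv:1704.00851, 2017.

\end{thebibliography}

\end{document}
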